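\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Computable copies of Hardy, Bergman, and Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p \geq 1$ be computable. Let $\cH$ be a Hardy or weighted Bergman space of exponent $p$ on the disc, a ball, or a polydisc, or a Fock space of exponent $p$. We show that $\cH$ is computably categorical only when $p = 2$, and that otherwise its degree of categoricity is $\mathbf{0}'$. More precisely, for each computable presentation of $\cH$ there is a least Turing degree that computes a linear isometry with the standard presentation, and when $p \neq 2$ the degrees that arise are exactly the c.e.\ degrees.
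\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A Banach space is \emph{computably categorical} if any two of its computable presentations are computably linearly isometric. In such a space, the meaning of computability does not depend on how the vectors are named. In general, the \emph{degree of categoricity} of a space is the least Turing degree, if there is one, that computes a linear isometry between any two computable presentations. This notion comes from countable structure theory \cite{FKM}.

The problem of deciding which classical Banach spaces are computably categorical goes back to Pour-El and Richards, who showed that Hilbert space is and that $\ell^1$ is not \cite{PER}. It was taken up again by Melnikov \cite{Mel}, and Melnikov and Ng showed that $C[0,1]$ is not computably categorical \cite{MN}. The Lebesgue spaces with a computable exponent $p \neq 2$ are now well understood. The degree of categoricity of $\ell^p$ is $\mathbf{0}'$ \cite{McN17}, the space $L^p[0,1]$ is computably categorical \cite{CMS}, and the remaining cases are treated in \cite{BM}; see also \cite{XZ}. McNicholl and Stull defined the \emph{isometry degree} of a presentation as the least degree that computes a linear isometry with the standard presentation. They proved that for $\ell^p$ this degree exists and is c.e.\ \cite{MS}, and every c.e.\ degree occurs \cite{McN15,MS}.

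To our knowledge, the problem has remained open for the $L^p$ spaces of complex analysis, even for the Hardy space $H^p$ of the disc and a single $p \neq 2$. The arguments of \cite{McN17,CMS,BM,MS} decompose vectors into disjointly supported pieces. They do not apply to $H^p$, where no two nonzero vectors are disjointly supported.

Here we solve the problem for the Hardy spaces and the standard weighted Bergman spaces of the disc, the balls, and the polydiscs, and for the Fock spaces. We refer to these, together with their analogues on products of balls, as the \emph{classical holomorphic spaces}. They are defined in Section \ref{sec:back}. Each has a standard presentation, given by the monomials. Each also carries a second norm, the \emph{growth norm} $m$, which is the supremum of the moduli of the normalized point evaluations. On $H^p$ of the disc,
\[
m(f) = \sup_{|z|<1}\, (1 - |z|^2)^{1/p} |f(z)|.
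\]
The growth norm turns out to determine the isometry degree.

\begin{theorem}\label{thm:main.1}
Let $p \geq 1$ be computable with $p \neq 2$, and let $\cH^\#$ be a computable presentation of a classical holomorphic space $\cH$ of exponent $p$. An oracle computes a linear isometry of the standard presentation onto $\cH^\#$ if and only if it computes the growth norm on $\cH^\#$. Moreover, $\cH^\#$ has an isometry degree, and this degree is c.e.
\end{theorem}

\begin{theorem}\label{thm:main.2}
For $p$ and $\cH$ as in Theorem \ref{thm:main.1}, every c.e.\ degree is the isometry degree of some computable presentation of $\cH$.
\end{theorem}

Together with the Hilbert space case, these theorems give the following.

\begin{corollary}\label{cor:main}
A classical holomorphic space with a computable exponent $p \geq 1$ is computably categorical if and only if $p = 2$. If $p \neq 2$, then its degree of categoricity is $\mathbf{0}'$, and it has infinitely many computable presentations no two of which are computably linearly isometric.
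\end{corollary}

Theorem \ref{thm:main.2} is a case of a result on subspaces of $L^p$ (Theorem \ref{thm:coding}) that also applies to Bergman spaces of non-homogeneous domains.

Our main tool is an effective form of the equimeasurability theorem of Plotkin and Rudin \cite{Plo,Rud76}. It shows that in every computable presentation the norm recognizes the relation $f_1f_2 = f_3f_4$, and therefore recognizes the point evaluations. That isometries of such spaces respect multiplicative structure is a classical idea; see \cite{For,Rud76,Kol}. To pass from the growth norm to a single c.e.\ degree we use the compression argument of \cite{MS}.

Sections \ref{sec:back} and \ref{sec:prelim} collect the material we need from functional and computable analysis. Section \ref{sec:definability} proves the effective form of equimeasurability. Theorem \ref{thm:main.2} is proved in Section \ref{sec:coding}, and Theorem \ref{thm:main.1} in Section \ref{sec:degree}.

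\section{Background}\label{sec:back}

Scalars are complex, and $\T$ is the unit circle. From now on, $p$ is a computable real with $p \geq 1$ and $p \neq 2$, and $\norm{\cdot}$ is the $L^p$ norm. An \emph{isometric isomorphism} is a surjective linear isometry.

\subsection{Background from functional analysis}\label{sec:back.FA}

We consider two kinds of triples $(\Omega, \mu, L)$, where $\Omega \subseteq \C^n$ is a domain and $\mu$ is a probability measure on its closure.
\begin{enumerate}
\item[(a)] $\Omega$ is a finite product of open unit balls, of dimensions $n_1, n_2, \ldots$, and $z^l$ denotes the $l$th block of coordinates of $z$. For each $l$ we fix a computable real $s_l \geq n_l$. The measure $\mu$ is a product. Its $l$th factor is normalized surface measure on the sphere if $s_l = n_l$, and is the normalization of $(1 - |z^l|^2)^{s_l - n_l - 1}\,dV$ on the ball if $s_l > n_l$. We set
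\[
L(z,a) = -\sum_l s_l \log\bigl(1 - \langle z^l, a^l\rangle\bigr).
\]
\item[(b)] $\Omega = \C^n$, $d\mu = \pi^{-n} e^{-|z|^2}\,dV$, and $L(z,a) = \langle z, a \rangle$.
\end{enumerate}
A \emph{classical holomorphic space} is the closure $\cH$ of the holomorphic polynomials in one of these spaces $L^p(\mu)$. Case (a) gives the Hardy spaces when $s_l = n_l$ for all $l$, and the weighted Bergman spaces when $s_l > n_l$ for all $l$. Case (b) gives the Fock spaces.

The following facts are standard; see \cite{Rud80,Zhu05,Zhu12}. Let $\cA$ be the algebra of functions holomorphic near $\overline{\Omega}$ in case (a), and the algebra of entire functions of exponential type in case (b). The homogeneous expansion of a function in $\cA$ converges in $L^p(\mu)$, so $\cA$ is a dense subspace of $\cH$. Since $\mu$ is invariant under multiplication by unimodular scalars, the mean value property and subharmonicity give
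\begin{equation}\label{eq:mean}
F(0) = \int F\,d\mu, \qquad |F(0)|^r \leq \int |F|^r\,d\mu \qquad (F \in \cA,\ r > 0).
\end{equation}

For $a \in \Omega$, let $\varphi_a$ be the usual involution of $\Omega$ that exchanges $0$ and $a$. It is a M\"obius map in each factor in case (a), and it is $z \mapsto a - z$ in case (b). Put
\[
E_a(z) = e^{2L(z,a)/p}, \qquad k_a = e^{-L(a,a)/p} E_a, \qquad U_a f = k_a \cdot (f \circ \varphi_a).
\]
For every nonnegative Borel function $F$,
\begin{equation}\label{eq:change}
\int (F \circ \varphi_a)\, |k_a|^p\,d\mu = \int F\,d\mu .
\end{equation}
Also, $L(\varphi_a(z), a) = L(a,a) - L(z,a)$. It follows that $U_a$ is an isometric isomorphism of $\cH$, that $U_a^2$ is the identity, and that $U_a 1 = k_a$. Define
\[
\delta_a(f) = \int U_a f\,d\mu, \qquad m(f) = \sup_{a \in \Omega} |\delta_a(f)|.
\]
Then $\norm{\delta_a} = \delta_a(k_a) = 1$, and $\delta_a(f) = e^{-L(a,a)/p} f(a)$ for $f \in \cA$. Thus $\delta_a$ is the normalized evaluation at $a$, and $m$ is the growth norm.

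We will use two general theorems. The first is due to Plotkin and Rudin \cite{Plo,Rud76}, and the second to Brezis and Lieb \cite{BL}.

\begin{theorem}\label{thm:PR}
Suppose $p$ is not an even integer. Let $\nu, \nu'$ be finite positive measures, let $f_1, \ldots, f_k \in L^p(\nu)$, and let $g_1, \ldots, g_k \in L^p(\nu')$. Suppose
\[
\int \Bigl|1 + \sum_j t_j f_j\Bigr|^p d\nu = \int \Bigl|1 + \sum_j t_j g_j\Bigr|^p d\nu' \qquad \text{for all } t \in \C^k.
\]
Then $(f_1, \ldots, f_k)$ and $(g_1, \ldots, g_k)$ induce the same measure on $\C^k$.
\end{theorem}

\begin{theorem}\label{thm:BL}
If $(g_k)$ is bounded in $L^p$ and tends to $0$ almost everywhere, then $\norm{f + g_k}^p - \norm{g_k}^p \to \norm{f}^p$ for every $f \in L^p$.
\end{theorem}

\subsection{Background from computable analysis}\label{sec:back.CA}

A \emph{presentation} $X^\#$ of a Banach space $X$ is a choice of a sequence in $X$ whose linear span is dense. The finite $\Q(i)$-linear combinations of this sequence are the \emph{rational vectors} of $X^\#$. The presentation is \emph{computable} if the norms of its rational vectors are uniformly computable.

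Let $Y \subseteq \N$. A sequence of vectors is \emph{$Y$-computable} in $X^\#$ if $Y$ uniformly computes arbitrarily close rational approximations of its terms. A bounded linear map between presentations is \emph{$Y$-computable} if its values on the rational vectors form a $Y$-computable sequence. The same definition applies to bounded functionals and bounded seminorms.

We use the following standard facts about computable presentations \cite{PER,DM}.
\begin{enumerate}
\item[(C1)] Let $V$ be an isometric isomorphism. Suppose $(w_j)$ has dense span, and both $(w_j)$ and $(Vw_j)$ are $Y$-computable in the respective presentations. Then $V$ and $V^{-1}$ are $Y$-computable. In particular, the inverse of a $Y$-computable isometric isomorphism is $Y$-computable.
\item[(C2)] An infinite-dimensional computable presentation has a computable, linearly independent sequence with dense span. The maximum of a computable real function on the unit sphere of the span of finitely many of its terms is uniformly computable.
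\item[(C3)] If the rational open balls that meet a nonempty closed set form a $Y$-c.e.\ collection, then that set has a $Y$-computable dense sequence.
\item[(C4)] A countable product of uniformly computable closed Euclidean balls and circles is effectively compact. The maximum of a computable real function on a nonempty $\Pi^0_1$ subset of such a product is right-c.e., uniformly in the function. If a $\Pi^0_1(Y)$ subset has exactly one point, then that point is $Y$-computable.
\end{enumerate}

The next lemma is a form of the compression theorem of McNicholl and Stull \cite[Theorem 4.1]{MS}. We recall their argument.

\begin{lemma}\label{lm:compress}
Let $(r_i)$ be a uniformly right-c.e.\ sequence of reals with $|r_i| \leq M_i$, where $(M_i)$ is a computable sequence of positive integers. There is a c.e.\ degree $\mathbf{d}$ such that an oracle computes $(r_i)$ if and only if its degree is at least $\mathbf{d}$.
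\end{lemma}

\begin{proof}
The real $\rho = \sum_i 2^{-i} r_i / M_i$ is right-c.e., so its degree $\mathbf{d}$ is c.e. Any oracle that computes $(r_i)$ computes $\rho$. Conversely, the $i$th summand is $\rho$ minus the sum of the others, and the latter sum is right-c.e.\ uniformly in $i$. So $\rho$ provides approximations to $r_i$ from below, and hence computes $(r_i)$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

In this section $\cH$ is a classical holomorphic space. Put
\[
\cK = \{\gamma k_a : \gamma \in \T,\ a \in \Omega\}, \qquad \cK_0 = \{ w \in \cK : \norm{w - 1} < 1/2 \}.
\]

\subsection{Preliminaries from functional analysis}\label{sec:prelim.FA}

The map $a \mapsto E_a$ is antiholomorphic from $\Omega$ into $\cH$. By the binomial or exponential series, its expansion at $0$ is
\begin{equation}\label{eq:series}
E_a(z) = \sum_{\beta \in \N^n} t_\beta\, z^\beta\, \overline{a}^{\beta}, \qquad \text{with all } t_\beta > 0.
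\end{equation}
Write $[z,a]$ for the sum of the terms with $|\beta| = 1$. This is an inner product on $\C^n$. The constant and linear terms of $\gamma k_a$ determine $\gamma$ and $a$, so $(\gamma, a) \mapsto \gamma k_a$ is a continuous injection.

\begin{lemma}\label{lm:span}
The span of $\cK_0$ is dense in $\cH$.
\end{lemma}

\begin{proof}
The set $\cK_0$ contains $k_a$ for all $a$ near $0$. By \eqref{eq:series}, a bounded functional that vanishes on these vectors vanishes on every monomial.
\end{proof}

The isometry in the next lemma is not assumed to be onto.

\begin{lemma}\label{lm:rigid}
Let $V : \cH \to \cH$ be a linear isometry with $V1 = 1$ and $V[\cK_0] \subseteq \cK$. Then there is $A \in \GL_n(\C)$ such that
\begin{enumerate}
\item $V(\gamma k_a) = \gamma k_{Aa}$ whenever $\gamma k_a \in \cK_0$, and
\item $Vq = q \circ A^{-1}$ for every polynomial $q$.
\end{enumerate}
In particular, $V$ is onto.
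\end{lemma}

\begin{proof}
Let $N$ be the set of $a \in \Omega$ such that $\gamma k_a \in \cK_0$ for some $\gamma \in \T$. It is an open neighborhood of $0$. For $a \in N$, write $Vk_a = c(a) k_{\psi(a)}$ with $c(a) \in \T$. Note that $\psi(0) = 0$.

There is only one functional on $\cH$ of norm at most $1$ that takes the value $1$ at $k_a$. Indeed, such a functional extends to $L^p(\mu)$ with the same norm. Since $k_a$ has no zeros, the equality case of H\"older's inequality determines the extension, even when $p = 1$. Therefore
\[
\delta_{\psi(a)} \circ V = c(a)\,\delta_a \qquad (a \in N).
\]
Evaluating at $1$ gives $e^{-L(\psi(a),\psi(a))/p} = c(a) e^{-L(a,a)/p}$. So $c(a) = 1$ and $L(\psi(a), \psi(a)) = L(a,a)$. Hence $VE_a = E_{\psi(a)}$. Evaluating at $E_b$ now gives
\begin{equation}\label{eq:two.point}
E_{\psi(b)}(\psi(a)) = E_b(a) \qquad (a, b \in N).
\end{equation}

Point evaluations are uniformly bounded near $0$. So, by Cauchy's estimates, the linear Taylor coefficients at $0$ extend to bounded functionals on $\cH$. Applying these functionals to $VE_a = E_{\psi(a)}$ shows that $\psi$ is holomorphic. Let $A = \psi'(0)$. Comparing the terms of \eqref{eq:two.point} that are linear in $\overline{b}$, we obtain
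\[
[\psi(a), Ab] = [a,b] \qquad (a \in N,\ b \in \C^n).
\]
Differentiating at $a = 0$ shows that $A$ preserves $[\cdot,\cdot]$. Thus $A$ is invertible and $[\psi(a) - Aa, Ab] = 0$ for all $b$. So $\psi(a) = Aa$ on all of $N$, which proves (1).

By \eqref{eq:two.point}, $E_{Ab}(z) = E_b(A^{-1}z)$ for small $z$ and $b$. So the coefficient of $\overline{b}^\beta$ in $E_{Ab}$ is the polynomial $t_\beta (A^{-1}z)^\beta$. Since $VE_b = E_{Ab}$ for small $b$, we get $Vz^\beta = (A^{-1}z)^\beta$. This proves (2).
\end{proof}

\subsection{Preliminaries from computable analysis}\label{sec:prelim.CA}

The \emph{standard presentation} of $\cH$ is an effective list of the monomials. It is computable, because $\mu$ is a computable measure that has compact support or Gaussian tails. For the same reason, $\norm{k_a - q}$ can be computed from $a \in \Omega$ and a rational polynomial $q$. So $k_a$ can be computed from $a$ in the standard presentation.

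\begin{lemma}\label{lm:m.standard}
The growth norm is computable on the standard presentation.
\end{lemma}

\begin{proof}
Let $q$ be a rational polynomial. In case (a), $m(q)$ is the maximum over $\overline{\Omega}$ of the computable function $|q(a)| \prod_l (1 - |a^l|^2)^{s_l/p}$. In case (b), it is the maximum of $|q(a)| e^{-|a|^2/p}$, which tends to $0$ effectively at infinity.
\end{proof}

\begin{lemma}\label{lm:expose}
From a rational $\eta > 0$ one can compute a rational $\epsilon(\eta) \in (0,1)$ such that, for all $f \in \cH$ and $a \in \Omega$,
\[
\norm{f} \leq 1 \ \text{ and } \ \re \delta_a(f) \geq 1 - \epsilon(\eta) \quad \Longrightarrow \quad \norm{f - k_a} < \eta.
\]
\end{lemma}

\begin{proof}
By applying $U_a$, we may assume $a = 0$. For $w \in \C$ let
\[
h(w) = (|w|^{p/2} - 1)^2 + |w| - \re w.
\]
Suppose $\norm{f} \leq 1$ and $\re \delta_0(f) \geq 1 - \epsilon$, where $0 < \epsilon < 1$. By \eqref{eq:mean} and the density of $\cA$,
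\[
\int |f|^{p/2}\,d\mu \geq (1 - \epsilon)^{p/2} \geq 1 - p\epsilon.
\]
Also, $\int |f|^p\,d\mu \leq 1$ and $\int (|f| - \re f)\,d\mu \leq \epsilon$. Hence $\int h(f)\,d\mu \leq (2p+1)\epsilon$.

The function $h$ is nonnegative and vanishes only at $1$. For $|w| \geq 4$ we have $h(w) \geq |w|^p/4 \geq 2^{-p-2}|w-1|^p$. So a search, which only has to test the disc $|w| \leq 4$, finds an integer $M \geq 2^{p+2}$ such that
\[
|w - 1|^p < \eta^p/2 + M h(w) \qquad \text{for all } w \in \C.
\]
Then $\norm{f - 1}^p \leq \eta^p/2 + M(2p+1)\epsilon$. It suffices to choose $\epsilon$ so that the second term is less than $\eta^p/2$.
\end{proof}

\section{A definability theorem}\label{sec:definability}

A presentation comes with no multiplication. We show that it nevertheless measures how far $f_1f_2$ is from $f_3f_4$. For $\zeta \in \C^5$, define
\[
\Delta(\zeta) =
\begin{cases}
|\zeta_1\zeta_2 - \zeta_3\zeta_4|^{p/2} & \text{if $p$ is not an even integer,}\\
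|\zeta_1\zeta_2 - \zeta_3\zeta_4|^{2}\, |\zeta_5|^{p-4} & \text{if } p \in \{4, 6, 8, \ldots\}.
\end{cases}
\]
When $p = 4$, the last factor is $1$. Put $r = p/2$ in the first case and $r = 2$ in the second. Then $0 < r < p$, and $\Delta = |Q|^r$ for a homogeneous polynomial $Q$. Also, $\Delta(t\zeta) = |t|^p \Delta(\zeta)$ for all $t \in \C$.

Let $X$ be a closed subspace of an arbitrary space $L^p(\mu)$. For $f_1, \ldots, f_5 \in X$, put
\[
I(f_1, \ldots, f_5) = \int \Delta(f_1, \ldots, f_5)\,d\mu.
\]

\begin{theorem}\label{thm:definable}
The function $I$ is continuous and is preserved by every linear isometry of $X$ into itself. It is computable on every computable presentation of $X$.
\end{theorem}

\begin{proof}
Let $S$ be the unit sphere of $\C^5$, and write $\xi \cdot \zeta = \sum_j \xi_j \zeta_j$. We claim that, on $S$, the function $\Delta$ is a uniform limit of real linear combinations of the functions $\zeta \mapsto |\xi \cdot \zeta|^p$. By the Hahn--Banach theorem, it suffices to show that a real measure $\nu$ on $S$ that annihilates these functions also annihilates $\Delta$.

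Suppose $p$ is even. Then $\int |\xi \cdot \zeta|^p\,d\nu(\zeta)$ is a polynomial in $\xi$ and $\overline{\xi}$ that vanishes identically. So $\nu$ annihilates $\zeta^\beta \overline{\zeta}^{\beta'}$ whenever $|\beta| = |\beta'| = p/2$. The function $\Delta$ is a linear combination of these monomials.

Suppose $p$ is not even, and write $\nu = \nu_+ - \nu_-$. By Fubini's theorem, there is a linear form $\ell$ whose kernel is $|\nu|$-null. For all $t \in \C^5$,
\[
\int \Bigl|1 + \sum_j t_j \frac{\zeta_j}{\ell(\zeta)}\Bigr|^p |\ell|^p\,d\nu_\pm = \int |\ell(\zeta) + t \cdot \zeta|^p\,d\nu_\pm ,
\]
and the right side does not depend on the sign. By Theorem \ref{thm:PR}, the map $\zeta \mapsto \zeta/\ell(\zeta)$ has the same distribution under $|\ell|^p \nu_+$ and $|\ell|^p \nu_-$. Integrating $\Delta$ against this distribution and using homogeneity gives $\int \Delta\,d\nu_+ = \int \Delta\,d\nu_-$. The claim follows.

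Thus, for each rational $\epsilon > 0$, there are finitely many $c_i \in \Q$ and $\xi^i \in \Q(i)^5$ with
\[
\max_{\zeta \in S} \Bigl| \Delta(\zeta) - \sum_i c_i |\xi^i \cdot \zeta|^p \Bigr| < \epsilon.
\]
This maximum is computable, so such data can be found by a search. By homogeneity and integration,
\[
\Bigl| I(f_1, \ldots, f_5) - \sum_i c_i \Bigl\| \sum_j \xi^i_j f_j \Bigr\|^p \Bigr| \leq \epsilon \Bigl( \sum_j \norm{f_j} \Bigr)^p .
\]
The approximating expressions involve only the norm and the linear operations. All three assertions follow.
\end{proof}

\begin{definition}\label{def:character}
Let $\kappa$ be a positive integer. A bounded linear functional $\lambda$ on $X$ is a \emph{$\kappa$-character} if
\[
\Delta(\lambda(f_1), \ldots, \lambda(f_5)) \leq \kappa\, I(f_1, \ldots, f_5) \qquad \text{for all } f_1, \ldots, f_5 \in X.
\]
Let $\Ch_\kappa(X)$ be the set of $\kappa$-characters of norm at most $1$, and let
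\[
m_\kappa(f) = \max \{ |\lambda(f)| : \lambda \in \Ch_\kappa(X) \}.
\]
\end{definition}

The maximum exists because $\Ch_\kappa(X)$ is weak$^*$ compact and contains $0$. Clearly $m_\kappa$ is a seminorm and $m_\kappa(f) \leq \norm{f}$.

\begin{corollary}\label{cor:m.kappa}
The seminorm $m_\kappa$ is preserved by every isometric isomorphism of $X$. Its values on the rational vectors of any computable presentation of $X$ are uniformly right-c.e.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:definable}, composition with an isometric isomorphism permutes $\Ch_\kappa(X)$. This gives the first assertion.

Let $(v_i)$ list the rational vectors of a computable presentation, and compute positive integers $M_i \geq \norm{v_i}$. Identify $\lambda$ with the sequence $(\lambda(v_i))$ in the product of the closed discs of radii $M_i$. Then $\Ch_\kappa(X)$ is defined by $\Q(i)$-linearity, the inequalities $|\lambda(v_i)| \leq \norm{v_i}$, and the inequalities of Definition \ref{def:character} for rational vectors. By Theorem \ref{thm:definable}, these are $\Pi^0_1$ conditions. Now apply (C4).
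\end{proof}

\begin{proposition}\label{prop:characters}
If $\cH$ is a classical holomorphic space, then
\[
\Ch_1(\cH) = \{ c\,\delta_a : |c| \leq 1,\ a \in \Omega \}.
\]
In particular, $m_1$ is the growth norm $m$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:mean} to $F = Q(f_1, \ldots, f_5)$ with $f_j \in \cA$. Since $I$ is continuous, this shows that $\delta_0 \in \Ch_1(\cH)$. By \eqref{eq:change}, $U_a$ preserves $I$. So $c\,\delta_a \in \Ch_1(\cH)$ whenever $|c| \leq 1$.

Conversely, let $\lambda \in \Ch_1(\cH)$ be nonzero, and choose a polynomial $u$ with $\lambda(u) \neq 0$. For polynomials $f$ and $g$ we have $I(f, g, fg, 1, u) = 0$. Therefore
\[
\lambda(f)\lambda(g) = \lambda(fg)\lambda(1).
\]
Taking $f = g = u$ shows that $\lambda(1) \neq 0$. So $\lambda/\lambda(1)$ is multiplicative on the polynomials, and it agrees there with evaluation at some $a \in \C^n$.

Suppose $a \notin \Omega$. Then we are in case (a), and $|a^l| \geq 1$ for some $l$. The polynomial
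\[
g(z) = \tfrac12 \bigl( 1 + \langle z^l, a^l \rangle / |a^l|^2 \bigr)
\]
satisfies $g(a) = 1$, and $|g| < 1$ almost everywhere. Thus $\norm{g^k} \to 0$ while $\lambda(g^k) = \lambda(1)$, which is impossible. Hence $a \in \Omega$ and $\lambda = c\,\delta_a$, where $|c| = \norm{\lambda} \leq 1$.
\end{proof}

\begin{corollary}\label{cor:kernels}
In a classical holomorphic space, $\cK = \{ f : \norm{f} = m(f) = 1 \}$. Hence $\cK$ is closed and is preserved by every isometric isomorphism of $\cH$.
\end{corollary}

\begin{proof}
We have $\norm{k_a} = m(k_a) = 1$. Conversely, suppose $\norm{f} = m(f) = 1$. By Proposition \ref{prop:characters}, the supremum defining $m(f)$ is attained. So $\delta_a(\overline{\gamma} f) = 1$ for some $a \in \Omega$ and $\gamma \in \T$. By Lemma \ref{lm:expose}, $f = \gamma k_a$. The remaining assertions follow from the continuity of $m$ and Corollary \ref{cor:m.kappa}.
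\end{proof}

\section{Every c.e.\ degree occurs}\label{sec:coding}

We prove a more general statement than Theorem \ref{thm:main.2}.

\begin{theorem}\label{thm:coding}
Let $X$ be a closed subspace of an $L^p$ space, and suppose $X$ contains a sequence of unit vectors that tends to $0$ almost everywhere. Let $X^\#$ be a computable presentation of $X$. Suppose that, for some $\kappa$, there is a $\kappa$-character $\lambda_0$ of norm $1$ that is computable on $X^\#$.

Then for every c.e.\ set $C$ there is a computable presentation $X^+$ of $X$ such that an oracle computes an isometric isomorphism of $X^\#$ onto $X^+$ if and only if it computes $C$.
\end{theorem}

Whenever a number enters $C$, we move a small part of each vector built so far onto an almost disjoint copy. This barely changes norms, but it lowers $m_\kappa$ by a definite amount. To measure disjointness, put
\[
d(f,g) = I(f,g,0,0,f) = \int |f|^{p-r} |g|^r\,d\mu.
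\]
Every $\kappa$-character $\lambda$ satisfies
\begin{equation}\label{eq:min}
\min\{ |\lambda(f)|, |\lambda(g)| \}^p \leq \kappa\, d(f,g).
\end{equation}

\begin{lemma}\label{lm:split}
Let $X$ be as in Theorem \ref{thm:coding}, and let $F \subseteq X$ be a finite-dimensional subspace. Suppose $\theta, \eta, \epsilon > 0$ and $\theta^p + \eta^p = 1$. Then there is a linear map $J : F \to X$ such that every unit vector $x \in F$ satisfies
\[
\norm{Jx} < 2, \qquad \bigl| \norm{\theta x + \eta Jx} - 1 \bigr| < \epsilon, \qquad d(x, Jx) < \epsilon.
\]
\end{lemma}

\begin{proof}
Approximating a basis of $F$ by simple functions gives an $N$ and a linear map $R : F \to \ell^p_N$ that is as nearly isometric as we wish. Fix such an $R$ with $\norm{R} < 3/2$. Let $(g_k)$ be unit vectors of $X$ that tend to $0$ almost everywhere. We put
\[
Jx = \sum_{i=1}^N (Rx)_i\, g_{k_i}
\]
for suitable $k_1 < \cdots < k_N$.

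By Theorem \ref{thm:BL}, $\norm{f + t g_k}^p \to \norm{f}^p + |t|^p$. By equicontinuity, the convergence is uniform on compact sets of pairs $(f,t)$. So we can choose $k_1, \ldots, k_N$ in turn, all as large as we wish, to make
\[
\Bigl\| f + \sum_i t_i g_{k_i} \Bigr\|^p - \norm{f}^p - \sum_i |t_i|^p
\]
uniformly small for $f$ in the unit ball of $F$ and $|t_i| \leq 2$. This gives the first two inequalities.

For the third, choose $u \in L^p$ with $|x| \leq u$ for every unit vector $x \in F$. For such $x$,
\[
d(x, Jx) \leq (2N)^r \sum_i \int u^{p-r} |g_{k_i}|^r\,d\mu.
\]
The functions $|g_k|^r$ are bounded in $L^{p/r}$ and tend to $0$ almost everywhere. Since $p/r > 1$, they tend to $0$ weakly. So the right side is less than $\epsilon$ once $k_1$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coding}]
We may assume that $C$ is infinite. Let $(c_s)$ be a computable enumeration of $C$ without repetitions. Put
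\[
\theta(k) = \bigl(1 - 2^{-p(k+4)}\bigr)^{1/p}, \qquad \theta_s = \theta(c_s), \qquad \eta_s = 2^{-c_s - 4}, \qquad \epsilon_s = 2^{-s-4}.
\]
Then $\theta_s^p + \eta_s^p = 1$ and $1 - \theta_s \leq \eta_s \leq 1/16$, and $\sum_s \eta_s$ converges.

\emph{Construction.} The space $X$ is infinite-dimensional. By (C2), let $(b_i)$ be a computable, linearly independent sequence of $X^\#$ with dense span. We define $n_0 < n_1 < \cdots$ and write $F_s$ for the span of $b_0, \ldots, b_{n_s}$. Start with $n_0 = 0$.

Given $F_s$, search for a linear map $J_s : F_s \to X$ that sends each of $b_0, \ldots, b_{n_s}$ to a $\Q(i)$-linear combination of the $b_i$ and has the following property. With $T_s x = \theta_s x + \eta_s J_s x$, every unit vector $x \in F_s$ satisfies
\begin{equation}\label{eq:stage}
\norm{J_s x} < 2, \qquad \bigl| \norm{T_s x} - 1 \bigr| < \epsilon_s, \qquad \kappa\, d(x, J_s x) < \epsilon_s^p.
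\end{equation}
These conditions are open in $J_s$, and Lemma \ref{lm:split} shows that they can be met. They are semidecidable by (C2) and Theorem \ref{thm:definable}. So the search halts. Choose $n_{s+1} > n_s$ with $J_s[F_s] \subseteq F_{s+1}$.

For $x \in F_s$, put $x_s = x$ and $x_{t+1} = T_t x_t$ for $t \geq s$. By \eqref{eq:stage}, $\norm{x_t} \leq 2\norm{x}$. Consequently,
\[
\norm{x_{t+1} - x_t} \leq 6 \eta_t \norm{x}, \qquad \bigl| \norm{x_{t+1}} - \norm{x_t} \bigr| \leq 2 \epsilon_t \norm{x}.
\]
So $W_s x = \lim_t x_t$ defines a linear map $W_s : F_s \to X$, and $W_s = W_{s+1} T_s$. For $t \geq s$,
\begin{align}
\norm{W_s x - x_t} &\leq 6 \norm{x} \sum_{u \geq t} \eta_u, \label{eq:vector}\\
\bigl| \norm{W_s x} - \norm{x_t} \bigr| &\leq 4 \epsilon_t \norm{x}. \label{eq:norm}
\end{align}

Let $X^+$ list the vectors $W_s b_i$ with $i \leq n_s$. By \eqref{eq:vector}, $W_s b_i \to b_i$ as $s \to \infty$, so these vectors have dense span. Given a rational vector of $X^+$, we can effectively write it as $W_s x$, where $s$ is as large as we wish and $x \in F_s$ has computable coordinates. By \eqref{eq:norm}, we can then compute its norm. So $X^+$ is a computable presentation.

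\emph{$C$ computes an isometric isomorphism.} The set $C$ computes the real $\sum_u \eta_u = \sum_{k \in C} 2^{-k-4}$, and hence the tails of this series. By \eqref{eq:vector}, the identity map from $X^+$ to $X^\#$ is $C$-computable. By (C1), so is its inverse.

\emph{Every isometric isomorphism computes $C$.} We first show that if $k = c_t$ for some $t \geq s$, then
\begin{equation}\label{eq:drop}
m_\kappa(W_s x) \leq \frac{\theta(k) + 8\epsilon_s}{1 - 4\epsilon_s}\, \norm{W_s x} \qquad (x \in F_s).
\end{equation}
We may assume $\norm{x} = 1$. Let $u \geq s$ and $\lambda \in \Ch_\kappa(X)$. By \eqref{eq:min} and \eqref{eq:stage}, one of $|\lambda(x_u)|$ and $|\lambda(J_u x_u)|$ is at most $2\epsilon_u$. Also, $\eta_u \norm{J_u x_u} \leq 1/4$. Hence
\begin{equation}\label{eq:step}
m_\kappa(x_{u+1}) \leq \max\{ \theta_u\, m_\kappa(x_u),\ 1/4 \} + 2\epsilon_u.
\end{equation}
Now $m_\kappa(x_t) \leq \norm{x_t} \leq 1 + 4\epsilon_s$ and $\theta(k) > 1/4$. Applying \eqref{eq:step} for $u = t, t+1, \ldots$ gives
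\[
m_\kappa(W_s x) \leq \theta(k) + 4\epsilon_s + 2\sum_{u \geq t} \epsilon_u \leq \theta(k) + 8\epsilon_s.
\]
By \eqref{eq:norm}, $\norm{W_s x} \geq 1 - 4\epsilon_s$. This proves \eqref{eq:drop}.

Suppose $Y$ computes an isometric isomorphism $V$ of $X^\#$ onto $X^+$, and let $k$ be given. Since $\theta(k) < 1$, we can find $s_0$ and a rational $\tau > 0$ with
\[
\frac{\theta(k) + 8\epsilon_{s_0}}{1 - 4\epsilon_{s_0}} < \frac{1 - 2\tau}{1 + \tau}.
\]
Search for a rational vector $f$ of $X^\#$ with $\norm{f} < 1$ and $|\lambda_0(f)| > 1 - \tau$. By Corollary \ref{cor:m.kappa}, $m_\kappa(Vf) = m_\kappa(f) > 1 - \tau$. Using $Y$, find a rational vector $y$ of $X^+$ with $\norm{y - Vf} < \tau$, and write $y = W_s x$ with $s \geq s_0$. Then
\[
m_\kappa(y) > 1 - 2\tau \qquad \text{and} \qquad \norm{y} < 1 + \tau.
\]
So \eqref{eq:drop} fails, and $k$ is not enumerated at any stage $t \geq s$. Thus $k \in C$ if and only if $k \in \{c_0, \ldots, c_{s-1}\}$. Hence $Y$ computes $C$.
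\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main.2}]
Apply Theorem \ref{thm:coding} to the standard presentation of $\cH$, with $\lambda_0 = \delta_0$. This functional returns the constant term of a polynomial, so it is computable. It has norm $1$, and it is a $1$-character by Proposition \ref{prop:characters}. The unit vectors $k_a$ tend to $0$ almost everywhere as each $a^l$ tends to a point of the unit sphere in case (a), and as $|a| \to \infty$ in case (b).
\end{proof}

Theorem \ref{thm:coding} requires no symmetry of the domain. For a bounded domain $D \subseteq \C^n$, let $A^p(D)$ be the space of holomorphic functions in $L^p(D, dV)$.

\begin{corollary}\label{cor:bergman}
Suppose $A^p(D)$ has a computable presentation on which some normalized point evaluation is computable. Then it has two computable presentations such that every oracle that computes an isometric isomorphism between them computes $\emptyset'$. In particular, $A^p(D)$ is not computably categorical.
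\end{corollary}

\begin{proof}
For holomorphic $f_1, \ldots, f_5$, the function $|Q(f_1, \ldots, f_5)|^r$ is subharmonic. So each normalized point evaluation is a $\kappa$-character for some $\kappa$.

Since $A^p(D)$ is infinite-dimensional, it contains a sequence of unit vectors at mutual distances at least $1/2$. By Montel's theorem, a subsequence converges pointwise. The normalized differences of its consecutive terms tend to $0$ pointwise. Now apply Theorem \ref{thm:coding} with $C = \emptyset'$.
\end{proof}

\section{Every computable copy has a c.e.\ isometry degree}\label{sec:degree}

Let $\cH^\#$ be a computable presentation of a classical holomorphic space, and let $Y \subseteq \N$. Theorem \ref{thm:main.1} rests on the following two lemmas.

\begin{lemma}\label{lm:find.kernels}
If $Y$ computes the growth norm on $\cH^\#$, then $\cK$ has a dense sequence that is $Y$-computable in $\cH^\#$.
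\end{lemma}

\begin{lemma}\label{lm:find.isometry}
If $\cK$ has a dense sequence that is $Y$-computable in $\cH^\#$, then $Y$ computes an isometric isomorphism of the standard presentation onto $\cH^\#$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:find.kernels}]
Consider a rational open ball with center $v$ and radius $\rho$. We claim that it meets $\cK$ if and only if there are a rational vector $u$ and a rational $\eta > 0$ with
\[
\norm{u} < 1, \qquad m(u) > 1 - \epsilon(\eta), \qquad \norm{u - v} + \eta < \rho.
\]
If these inequalities hold, then Lemma \ref{lm:expose} gives a point of $\cK$ within $\eta$ of $u$, and that point lies in the ball. Conversely, suppose $w \in \cK$ lies in the ball. Choose $\eta < \rho - \norm{w - v}$. Since $m(w) = 1$, any rational vector $u$ of norm less than $1$ that is close enough to $w$ satisfies the inequalities.

The displayed condition is $Y$-c.e., and $\cK$ is closed by Corollary \ref{cor:kernels}. So (C3) applies.
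\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:find.isometry}]
Let $(w_j)$ be the given sequence, and write $w_0 = \gamma k_a$. The image of $\cH^\#$ under $\overline{\gamma} U_a$ is a presentation that is computably isometric to $\cH^\#$. So we may assume $w_0 = 1$. The set of $j$ with $\norm{w_j - w_0} < 1/2$ is $Y$-c.e. So we may also assume that $(w_j)$ is a dense sequence in $\cK_0$, still with $w_0 = 1$. By Lemma \ref{lm:span}, its span is dense. Write $w_j = \gamma_j k_{a_j}$. We do not assume that $Y$ computes the points $a_j$.

If $\gamma k_a \in \cK_0$, then $e^{-L(a,a)/p} = |\delta_0(\gamma k_a)| > 1/2$. Hence there is a compact set $B \subseteq \Omega$, a product of closed balls of rational radii centered at $0$, that contains all such $a$. The map $(\gamma, a) \mapsto \gamma k_a$ is a homeomorphism of $\T \times B$ onto its image. So the closure of $\{a_j : j \in \N\}$ contains a neighborhood of $0$. Fix $j_1, \ldots, j_n$ such that $a_{j_1}, \ldots, a_{j_n}$ is a basis of $\C^n$.

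Let $\cP$ be the set of sequences $(\gamma'_j, b_j)_{j \in \N}$ in $\T \times B$ such that $(\gamma'_0, b_0) = (1, 0)$ and
\[
\Bigl\| \sum_j \alpha_j \gamma'_j k_{b_j} \Bigr\| = \Bigl\| \sum_j \alpha_j w_j \Bigr\|
\]
for every finitely supported sequence $(\alpha_j)$ in $\Q(i)$. The left side is a computable function on $(\T \times B)^\N$, and the right side is a $Y$-computable real, both uniformly in $(\alpha_j)$. So $\cP$ is a $\Pi^0_1(Y)$ set.

Let $G$ be the set of $A \in \GL_n(\C)$ such that $\norm{q \circ A} = \norm{q}$ for all polynomials $q$. It is a closed subgroup of $\GL_n(\C)$. We claim that
\begin{equation}\label{eq:orbit}
\cP = \{ (\gamma_j, A a_j)_{j \in \N} : A \in G \}.
\end{equation}
A member of $\cP$ defines a linear isometry $V : \cH \to \cH$ with $Vw_j = \gamma'_j k_{b_j}$. It fixes $1$, and it maps $\cK_0$ into $\cK$ because $\cK$ is closed. By Lemma \ref{lm:rigid}, the member has the stated form, and $V$ is onto. Conversely, let $A \in G$. Then $q \mapsto q \circ A^{-1}$ extends to an isometric isomorphism $V$ that fixes $1$. By Corollary \ref{cor:kernels}, $V$ preserves $\cK_0$. So the sequence $(Vw_j)$ gives a member of $\cP$, and by Lemma \ref{lm:rigid} this member is $(\gamma_j, Aa_j)_j$. This proves \eqref{eq:orbit}.

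It remains to single out one member of $\cP$ by finitely much information. A closed subgroup of $\GL_n(\C)$ is an embedded smooth submanifold. Therefore so is
\[
M = \{ (Aa_{j_1}, \ldots, Aa_{j_n}) : A \in G \} \subseteq \R^{2n^2}.
\]
By \eqref{eq:orbit}, the map $\pi$ that sends $(\gamma'_j, b_j)_j$ to $(b_{j_1}, \ldots, b_{j_n})$ is a bijection of $\cP$ onto $M$.

Let $e$ be the dimension of $M$. Near any point of $M$, some $e$ of the $2n^2$ real coordinates form a chart. The range of this chart is open, so there is a point $x$ in its domain at which these $e$ coordinates are rational. Choose a closed rational box around $x$ whose intersection with $M$ lies in the domain of the chart. Consider the members of $\cP$ whose image under $\pi$ lies in this box and has these $e$ rational coordinates. They form a $\Pi^0_1(Y)$ set with exactly one point. By (C4), this point $(\gamma'_j, b_j)_j$ is $Y$-computable.

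Let $V$ be the corresponding isometric isomorphism. The sequence $(w_j)$ is $Y$-computable in $\cH^\#$, and the sequence $(Vw_j) = (\gamma'_j k_{b_j})$ is $Y$-computable in the standard presentation. By (C1), $V^{-1}$ is the required map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main.1}]
If $Y$ computes the growth norm on $\cH^\#$, then the two lemmas give a $Y$-computable isometric isomorphism of the standard presentation onto $\cH^\#$.

Conversely, suppose $V$ is such a map, and let $(v_i)$ list the rational vectors of $\cH^\#$. By Corollary \ref{cor:m.kappa} and Proposition \ref{prop:characters}, $m(v_i) = m(V^{-1} v_i)$. The sequence $(V^{-1}v_i)$ is $Y$-computable in the standard presentation, and $m$ is $1$-Lipschitz. By Lemma \ref{lm:m.standard}, $Y$ computes $(m(v_i))$.

Finally, $(m(v_i))$ is uniformly right-c.e.\ by Corollary \ref{cor:m.kappa}, and $0 \leq m(v_i) \leq \norm{v_i}$. By Lemma \ref{lm:compress}, there is a c.e.\ degree $\mathbf{d}$ such that the oracles that compute this sequence are those of degree at least $\mathbf{d}$. So $\mathbf{d}$ is the isometry degree of $\cH^\#$.
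\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For exponent $2$ the space is a Hilbert space, so it is computably categorical \cite{PER}. Suppose $p \neq 2$. By Theorem \ref{thm:main.1} and (C1), $\emptyset'$ computes an isometric isomorphism between any two computable presentations. By Theorem \ref{thm:main.2}, some presentation has isometry degree $\mathbf{0}'$. So the degree of categoricity is $\mathbf{0}'$. Presentations with different isometry degrees are not computably linearly isometric, and there are infinitely many c.e.\ degrees.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For computable $p \neq 2$, the norm of a Hardy, Bergman, or Fock space does not determine a unique notion of computability. It does determine the growth norm from above. Approximations to the growth norm from below are exactly what is needed to recover the standard presentation, and they can have any c.e.\ degree.

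The two halves of the argument have different scopes. The lower bound, Theorem \ref{thm:coding}, needs only one computable normalized character and no symmetry. The upper bound uses the homogeneity of the domain and the explicit kernels $k_a$, and we have proved it only for the spaces of Section \ref{sec:back.FA}. We do not know whether $\emptyset'$ computes an isometric isomorphism between any two computable presentations of $A^p(D)$ for every bounded domain $D$.

\end{document}
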